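# The Dichotomy Theorem for semi-Fredholm and closed-range evolution operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dichotomy Theorem says that $G=-d/dt+A(t)$ is Fredholm if and only if the evolution family has exponential dichotomies near $\pm\infty$ and a node operator is Fredholm. We extend it to characterizations of the upper semi-Fredholm, lower semi-Fredholm and closed-range properties, on every Banach space and with no dichotomy assumed in advance. On Hilbert spaces the characterizations are given by projections, and the index formula acquires a new term. The projection form fails on $L_r$ for $1<r<\infty$, $r\neq2$. As a corollary, shadowing implies generalized hyperbolicity on every Hilbert space, which answers a question of Pituk.

## 1. Introduction

Let $\{U(t,s)\}_{t\ge s}$ be a strongly continuous, exponentially bounded evolution family on a complex Banach space $X$. Let $G$ be the generator of its evolution semigroup on $L_p(\mathbb R;X)$, $1\le p<\infty$, or on $C_0(\mathbb R;X)$.

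An operator with closed range is *upper* (*lower*) *semi-Fredholm* if its kernel (cokernel) is finite dimensional. Its index lies in $\mathbb Z\cup\{\pm\infty\}$.

### Known results

In finite dimensions the Dichotomy Theorem is due to Palmer [Pa1, Pa2] and Ben-Artzi–Gohberg [BG]. Palmer [Pa2] obtained the dichotomies from the semi-Fredholm property alone.

Latushkin and Tomilov [LT] proved the Fredholm theorem for reflexive $X$. Latushkin, Pogan and Schnaubelt [LPS] proved it for all Banach spaces, and this is the best known result in the present setting. The node operator also controls closedness of the range and the defect numbers, provided that exponential dichotomies near $\pm\infty$ are *assumed*; see Baskakov [Ba].

In infinite dimensions this assumption excludes simple semi-Fredholm operators.

**Example.** On $\ell_2(\mathbb Z)$ let $A(t)=\operatorname{diag}_k(-\tanh(t-k))$. We will see that $G$ is onto. The $k$-th coordinate has the bounded solution $1/\cosh(t-k)$. Letting $k\to\pm\infty$ shows that there is no exponential dichotomy on any half-line.

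Surjectivity has recently been studied in discrete time, for invertible coefficients, as the shadowing property. Dragičević and Pituk [DP] characterize it by nonlinear homogeneous Green functions. For a single operator on a separable Hilbert space, Pituk [Pi] characterizes it by a projection, and he leaves the nonseparable case open. The projection statement fails on some Banach spaces [Pi, MTST].

### Definitions

A *system* $\mathbf A$ consists of Banach spaces $X_n$ and operators $A_n:X_n\to X_{n+1}$, $n\in\mathbb Z$, with $L=\sup\|A_n\|<\infty$. Put $U(n,m)=A_{n-1}\cdots A_m$ and $U(n,n)=I$.

For $E=\ell_p$ or $c_0$, let $E(X)$ be the corresponding space of sequences $x_n\in X_n$, and define
$$(Dx)_n=x_n-A_{n-1}x_{n-1}.$$
We allow $p=\infty$ only where stated. We write $ve_n$ for the sequence with entry $v$ at $n$ and zeros elsewhere.

An evolution family defines the system $A_n=U(n+1,n)$. We use the following reduction, valid on every Banach space.

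**Fact** ([LT, Theorem 1.4], arXiv numbering). *The range of $G$ is closed if and only if that of $D$ is closed. In that case $\dim\ker G=\dim\ker D$ and $\operatorname{codim}\operatorname{Im}G=\operatorname{codim}\operatorname{Im}D$.*

Let $J\subset\mathbb Z$ be an interval. Consider projections $P_n$ and $Q_n=I-P_n$ on $X_n$, and operators $V(m,n):X_n\to X_m$ for $m\le n$ in $J$, such that
$$V(n,n)=Q_n,\qquad V(l,m)V(m,n)=V(l,n),\qquad \|V(m,n)\|\le Me^{-\alpha(n-m)},$$
where $\alpha>0$. These data form a **left dichotomy** on $J$ if
$$P_nU(n,m)Q_m=0,\quad V(m,n)U(n,m)=Q_m,\quad \|P_nU(n,m)\|\le Me^{-\alpha(n-m)}.$$
They form a **right dichotomy** on $J$ if
$$Q_nU(n,m)P_m=0,\quad U(n,m)V(m,n)=Q_n,\quad \|U(n,m)P_m\|\le Me^{-\alpha(n-m)}.$$
Data satisfying both conditions are exactly an exponential dichotomy. For invertible $A_n$, right dichotomies are the generalized exponential dichotomies of [BD].

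Define the one-step operators
$$N_n=Q_{n+1}A_n:\ker P_n\to\ker P_{n+1}.$$
They are left invertible for a left dichotomy and right invertible for a right dichotomy. Given dichotomies $P^-$ on $(-\infty,a]$ and $P^+$ on $[b,\infty)$, with $a\le b$, the *node operator* is
$$N=Q_b^+U(b,a):\ker P_a^-\to\ker P_b^+.$$

A system is *hyperbolic* if it has an exponential dichotomy on $\mathbb Z$. It is *of Fredholm type* if it has exponential dichotomies on two such half-lines and $N$ is Fredholm.

A *morphism* $\mathbf A\to\tilde{\mathbf A}$ is a bounded sequence of operators $\varphi_n:X_n\to\tilde X_n$ with $\varphi_{n+1}A_n=\tilde A_n\varphi_n$. It is an *embedding* if the $\varphi_n$ are uniformly bounded below. It is a *quotient map* if each $y\in\tilde X_n$ has a preimage of norm at most $C\|y\|$, with $C$ independent of $n$.

An *invariant family* $Y$ consists of closed subspaces $Y_n\subset X_n$ with $A_nY_n\subset Y_{n+1}$. It defines systems $\mathbf A|Y$ and $\mathbf A/Y$.

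### Results

**Theorem A.** *Let $X$ be any Banach space.*

1. *$G$ is upper semi-Fredholm if and only if $\mathbf A$ embeds in a system of Fredholm type.*
2. *$G$ is lower semi-Fredholm if and only if $\mathbf A$ is a quotient of a system of Fredholm type.*
3. *$G$ has closed range if and only if there is an invariant family $Y$ such that $\mathbf A|Y$ is a quotient of a hyperbolic system and $\mathbf A/Y$ embeds in a hyperbolic system.*
4. *$G$ is Fredholm if and only if $\mathbf A$ itself is of Fredholm type. Then $G$ and $N$ have the same defect numbers.*

*In particular, none of these properties depends on the function space.*

**Theorem B.** *Let $X$ be any Hilbert space.*

1. *$G$ is upper semi-Fredholm if and only if, for some $a\le b$, there are left dichotomies on $(-\infty,a]$ and $[b,\infty)$ whose node operator is upper semi-Fredholm. One can take $a=b$.*
2. *The same holds with "lower" and "right" in place of "upper" and "left".*
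3. *For every choice of dichotomies as in 1 or 2,*
$$\operatorname{ind}G=\operatorname{ind}N+\sum_{n<a}\operatorname{ind}N_n+\sum_{n\ge b}\operatorname{ind}N_n.\tag{1}$$
4. *$G$ is bounded below (onto) if and only if there is a left (right) dichotomy on $\mathbb Z$.*
5. *$G$ has closed range if and only if, for some invariant family $Y$, the system $\mathbf A|Y$ has a right dichotomy on $\mathbb Z$ and $\mathbf A/Y$ has a left dichotomy on $\mathbb Z$. Then*
$$\dim\ker G=\sum_{n}\operatorname{ind}N_n(\mathbf A|Y),\qquad \operatorname{codim}\operatorname{Im}G=-\sum_n\operatorname{ind}N_n(\mathbf A/Y).$$

*The "if" statements and the formulas hold on every Banach space.*

In the Example, the projections $P_n$ onto the coordinates $k\le n$ give a right dichotomy on $\mathbb Z$, with $V(m,n)=U(n,m)^{-1}Q_n$. So $G$ is onto. Each $N_n$ has index $1$, and $\operatorname{ind}G=+\infty$.

The next theorem shows that the embeddings and quotients in Theorem A cannot in general be replaced by projections.

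**Theorem C.** *Let $1<r<\infty$, $r\ne2$. There is a $C_0$-semigroup on $L_r(0,1)$ for which $G$ is bounded below, but no half-line carries a left dichotomy. There is another for which $G$ is onto, but no half-line carries a right dichotomy.*

An invertible operator $T$ is *generalized hyperbolic* if $X=S\oplus W$ with closed subspaces such that $TS\subset S$, $T^{-1}W\subset W$, and $T|_S$ and $T^{-1}|_W$ have spectral radius less than $1$.

**Corollary D.** *A bounded sequence of invertible operators on a Hilbert space has the shadowing property if and only if it has a right dichotomy on $\mathbb Z$. An invertible operator on any Hilbert space has the shadowing property if and only if it is generalized hyperbolic.*

Theorem A(4) is the theorem of [LT, LPS], which we recover along the way. The separable, single-operator case of Corollary D is due to [Pi]. To my knowledge, A(1)–(3), the necessity statements in B, formula (1), Theorem C and the rest of Corollary D are new.

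**Remark on real times.** A one-sided dichotomy of an evolution family extends from integer to real times by
$$V(s,t)=U(s,\lfloor s\rfloor)\,V(\lfloor s\rfloor,\lceil t\rceil)\,U(\lceil t\rceil,t),\qquad Q_t=V(t,t).$$
The identities for $V$ follow by substitution. Invariance and the stable estimate follow from $P_tU(t,\lfloor t\rfloor)=U(t,\lfloor t\rfloor)P_{\lfloor t\rfloor}$ in the left case, and from $U(\lceil s\rceil,s)P_s=P_{\lceil s\rceil}U(\lceil s\rceil,s)$ in the right case.

By the Fact, it suffices to prove Theorems A and B for $D$. We do so for arbitrary systems.

## 2. Sufficiency and the index

The *dual system* has fibres $X_{-n}^*$ and operators $A_{-n-1}^*$. Up to the reflection $n\mapsto-n$, its difference operator on the dual sequence space is $D^*$. Taking adjoints turns right dichotomies on $J$ into left dichotomies on $-J$, and left ones into right ones. Under the identification $(\operatorname{Im}Q)^*\cong\operatorname{Im}Q^*$, the node and one-step operators become their adjoints.

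**Lemma 1.** *Suppose there are left (right) dichotomies on $(-\infty,a]$ and $[b,\infty)$.*

(a) *If $N$ is upper (lower) semi-Fredholm, then so is $D$, and (1) holds for $D$.*

(b) *If both are exponential dichotomies, then $D$ and $N$ have the same defect numbers. This also holds for $E=\ell_\infty$.*

(c) *A left (right) dichotomy on $\mathbb Z$ makes $D$ bounded below (onto).*

*Proof.* We treat left dichotomies, allowing $E=\ell_\infty$. The right case then follows by duality.

Call $n$ *outer* if $n<a$ or $n\ge b$. For outer $n$, use the dichotomy on the corresponding half-line to define
$$\Pi_n:X_{n+1}\to\operatorname{Im}P_{n+1}\oplus\ker P_n,\qquad \Pi_ny=(P_{n+1}y,\;V(n,n+1)y).$$
For other $n$ let $\Pi_n=I$. Put $(\Pi y)_n=\Pi_ny_{n+1}$.

For outer $n$, the map $(s,w)\mapsto s+A_nw$ is a uniformly bounded right inverse of $\Pi_n$. Hence $\Pi$ is onto. Since $V(n,n+1)$ is a left inverse of $N_n$, the space $\ker\Pi_n$ is a complement of $\operatorname{Im}N_n$ in $\ker P_{n+1}$. Therefore
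$$\dim\ker\Pi=-\sum_{n\text{ outer}}\operatorname{ind}N_n.\tag{2}$$

Consider the equation $\Pi Dx=f$. For outer $n$ write $f_n=(g_n,h_n)$. With $s_n=P_nx_n$ and $w_n=Q_nx_n$ on each half-line, the equation becomes
$$s_{n+1}=P_{n+1}A_ns_n+g_n,\qquad w_n=V(n,n+1)w_{n+1}-h_n.$$
By the exponential estimates, the solutions in $E$ are as follows.

- On $(-\infty,a]$, we must have $s_n=\sum_{k<n}P_nU(n,k+1)g_k$. The value $w_a\in\ker P_a^-$ is free and determines $w$.
- On $[b,\infty)$, we must have $w_n=-\sum_{k\ge n}V(n,k)h_k$. The value $s_b\in\operatorname{Im}P_b^+$ is free and determines $s$.

Thus $f$ and $v=Q_a^-x_a$ determine $x_n$ for all $n\le b$, and $x_b-U(b,a)v$ is a bounded linear function of $f$. This solution continues to one in $E(X)$, necessarily uniquely, exactly when
$$Q_b^+x_b=-\sum_{k\ge b}V(b,k)h_k.$$
This condition has the form $Nv=\rho f$ with $\rho$ bounded. Varying $h_b$ alone shows that $\rho$ maps onto $\ker P_b^+$. Consequently
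$$\ker\Pi D\cong\ker N,\qquad \operatorname{Im}\Pi D=\rho^{-1}(\operatorname{Im}N),$$
and $\Pi D$ has the same defect numbers as $N$.

(a) The operator $\Pi D$ is upper semi-Fredholm, and hence so is $D$. If $\dim\ker\Pi<\infty$, then (1) follows from (2) and additivity of the index. Otherwise $\operatorname{Im}D$ has infinite codimension, because $\operatorname{Im}D\cap\ker\Pi=D(\ker\Pi D)$ is finite dimensional. Both sides of (1) are then $-\infty$.

(b) Here $\Pi$ is invertible.

(c) Take $a=b$. Then $N=I$, so $\Pi D$ is invertible. ∎

In particular, for a hyperbolic system $D$ is invertible on every $E$, including $\ell_\infty$.

## 3. Embeddings and quotients of hyperbolic systems

**Proposition 2.** *Let $E=c_0$ or $\ell_p$, $1\le p\le\infty$.*

(a) *$D$ is onto if and only if $\mathbf A$ is a quotient of a hyperbolic system.*

(b) *$D$ is bounded below if and only if $\mathbf A$ embeds in a hyperbolic system.*

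(c) *$D$ is invertible if and only if $\mathbf A$ is hyperbolic.*

Part (c) is classical; see [He, Theorem 7.6.5].

*Proof.* A morphism intertwines the difference operators. On sequence spaces, an embedding induces an operator that is bounded below, and a quotient map induces a surjection. This proves the "if" statements.

For the converses we use the standard weighted norms
$$\|x\|_{n,\pm}=\big\|(e^{\pm\varepsilon|k-n|}x_k)_k\big\|_E.$$
Conjugation by the weight changes $D$ by an operator of norm at most $L(e^\varepsilon-1)$. Surjectivity and boundedness below are stable under small perturbations. So for small $\varepsilon>0$, either property of $D$ persists in the weighted spaces, with constants independent of $n$.

(a) An *orbit* is a sequence with $x_{k+1}=A_kx_k$. Let $S_n$ and $W_n$ be the Banach spaces of orbits on $[n,\infty)$ and $(-\infty,n]$, respectively, that lie in the weighted space with norm $\|\cdot\|_{n,+}$.

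Deleting the first entry maps $S_n$ to $S_{n+1}$ with norm at most $e^{-\varepsilon}$. Appending $A_nw_n$ maps $W_n$ bijectively onto $W_{n+1}$, with norm at most $e^\varepsilon+L$ and inverse of norm at most $e^{-\varepsilon}$. Hence the spaces $S_n\oplus W_n$ form a hyperbolic system, and $\pi_n(s,w)=s_n+w_n$ is a morphism to $\mathbf A$.

Given $v\in X_n$, solve $Dx=ve_n$ with $\|x\|_{n,+}\le C\|v\|$. Put
$$s=(x_k)_{k\ge n},\qquad w_k=-x_k\ \ (k<n),\qquad w_n=-A_{n-1}x_{n-1}.$$
Then $\pi_n(s,w)=v$. So $\pi$ is a quotient map.

(c) If $\pi_n(s,w)=0$, then $s$ and $-w$ join to form an element of $\ker D$. So if $D$ is also injective, the $\pi_n$ are uniformly invertible. They then transfer the dichotomy to $\mathbf A$.

(b) The norms $\|\cdot\|_{n,-}$ all define the same space $\mathcal X$. Define a seminorm on $X_n$ by
$$\sigma_n(v)=\inf\{\|1_{(-\infty,n]}Dx\|_{n,-}:x\in\mathcal X,\ x_n=v\}.$$
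Taking $x=ve_n$ gives $\sigma_n(v)\le\|v\|$. Replacing $x_{n+1}$ by $A_nv$ gives $\sigma_{n+1}(A_nv)\le e^{-\varepsilon}\sigma_n(v)$. Let $S_n$ be the completion of $X_n/\ker\sigma_n$ in the norm $\sigma_n$. Then $A_n$ induces a map $S_n\to S_{n+1}$ of norm at most $e^{-\varepsilon}$.

Let $\mathcal Z_n\subset\mathcal X$ consist of the sequences supported in $(n,\infty)$, with norm $\|\cdot\|_{n,-}$. Its subspace $D\mathcal Z_n$ is closed, because $D$ is bounded below. Put $W_n=\mathcal Z_n/D\mathcal Z_n$. The inclusion $\mathcal Z_{n+1}\subset\mathcal Z_n$ induces a map $W_{n+1}\to W_n$ of norm at most $e^{-\varepsilon}$.

To invert this map, define
$$\Theta_n:\mathcal Z_n\to\mathcal Z_{n+1},\qquad \Theta_nf=f-D(f_{n+1}e_{n+1}).$$
This operator has norm at most $e^\varepsilon+L$. It fixes $\mathcal Z_{n+1}$, and $\Theta_nf-f\in D\mathcal Z_n$. Moreover $\Theta_nDz=D(z-z_{n+1}e_{n+1})$ for $z\in\mathcal Z_n$. So $\Theta_n$ induces the inverse $W_n\to W_{n+1}$, and the spaces $S_n\oplus W_n$ form a hyperbolic system.

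Set $j_nv=([v],[(A_nv)e_{n+1}])$. This is a morphism, because $\Theta_n((A_nv)e_{n+1})=(A_{n+1}A_nv)e_{n+2}$. The norm of the second component of $j_nv$ is
$$\tau_n(v)=\inf\{\|1_{(n,\infty)}Dx\|_{n,-}:x\in\mathcal X,\ x_n=v\}.$$
The infimum $\sigma_n(v)$ involves only the entries $k\le n$ of $x$, and $\tau_n(v)$ only the entries $k\ge n$. Joining two competitors gives
$$\sigma_n(v)+\tau_n(v)\ge\inf_{x_n=v}\|Dx\|_{n,-}\ge c\|v\|.$$
Hence $j$ is an embedding. ∎

## 4. Proof of Theorem A

We will use the identity
$$D(ve_n)=ve_n-(A_nv)e_{n+1}.\tag{3}$$

### Parts 1, 2 and 4

By Lemma 1(b), a system of Fredholm type has a Fredholm difference operator. The "if" statements follow by intertwining, as in Proposition 2.

For the converses we remove the finite-dimensional defects by bordering $D$, as in a Grushin problem. The bordered operator can be realized by another system.

**Bordering.** Suppose $D$ is upper semi-Fredholm. The spaces $\{x\in\ker D:x_a=0\}$ decrease as $a\to-\infty$ and have zero intersection. So they are zero for all sufficiently negative $a$. For such $a$, choose a finite-dimensional space $K$ and a bounded map $\Phi:X_a\to K$ such that
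$$x\mapsto\Phi x_a\ \text{ maps }\ker D\text{ bijectively onto }K.\tag{4}$$

Suppose $D$ is lower semi-Fredholm. By (3), the images of $X_be_b$ in the cokernel increase with $b$. Their union is dense. So for all large $b$ there is a finite-dimensional $F\subset X_b$ with $E(X)=\operatorname{Im}D\oplus Fe_b$.

In part 1 use $K$ and put $F=0$. In part 2 use $F$ and put $K=0$. In part 4 use both. We may always take $a<b$. The operator
$$\mathcal D:E(X)\oplus F\to E(X)\oplus K,\qquad \mathcal D(x,\zeta)=(Dx-\zeta e_b,\ \Phi x_a)$$
is then bounded below, onto, or invertible, respectively.

Let $F_n=F$ for $n<b$ and $K_n=K$ for $n>a$, and let these spaces be zero otherwise. Define a system $\mathbf B$ on $X_n\oplus F_n\oplus K_n$ by $B_n(v,\xi,\eta)=(v',\xi',\eta')$, where:

- $v'=A_nv$, except that $v'=A_nv+\xi$ for $n=b-1$;
- $\xi'=2\xi$ for $n<b-1$;
- $\eta'=\Phi v$ for $n=a$, and $\eta'=2\eta$ for $n>a$.

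The equation $D_{\mathbf B}(x,\xi,\eta)=(f,g,h)$ contains the two recursions
$$\xi_n-2\xi_{n-1}=g_n\quad(n<b),\qquad \eta_n-2\eta_{n-1}=h_n\quad(n>a+1).$$
The first has exactly one solution in $E$ for each prescribed $\zeta=\xi_{b-1}$. The second has exactly one solution in $E$, namely $\eta_n=-\sum_{k\ge1}2^{-k}h_{n+k}$. Both solutions depend boundedly on the data. The remaining equations say
$$\mathcal D(x,\zeta)=(f,\ \eta_{a+1}-h_{a+1}).$$
So $D_{\mathbf B}$ is bounded below, onto, or invertible, respectively, and Proposition 2 applies to $\mathbf B$.

**Part 1.** Embed $\mathbf B$ in a hyperbolic system $\tilde{\mathbf A}$, and let $i_n$ be the restriction of the embedding to $X_n$. The operator $i_{n+1}A_n-\tilde A_ni_n$ is zero for $n\ne a$ and has finite rank for $n=a$. Since $i_a$ is bounded below, the Hahn–Banach theorem lets us write the exceptional operator as $Ri_a$, with $R$ of finite rank.

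Replace $\tilde A_a$ by $\tilde A_a+R$. Then $i$ embeds $\mathbf A$ in the new system. That system has exponential dichotomies on $(-\infty,a]$ and $[a+1,\infty)$, and its node operator is a finite-rank perturbation of an invertible operator. So it is of Fredholm type.

**Part 2.** Take a quotient map from a hyperbolic system $\tilde{\mathbf A}$ onto $\mathbf B$, and let $q_n$ be its $X_n$-component. The operator $A_nq_n-q_{n+1}\tilde A_n$ is zero for $n\ne b-1$ and has finite rank for $n=b-1$. Since $q_b$ is onto, the exceptional operator equals $q_bR$ with $R$ of finite rank. Replacing $\tilde A_{b-1}$ by $\tilde A_{b-1}+R$ gives a system of Fredholm type with quotient $\mathbf A$.

**Part 4.** Now $\mathbf B$ has an exponential dichotomy $(P,V)$ on $\mathbb Z$.

On $[b,\infty)$ we have $B_n=A_n\oplus2I_K$. Bounded forward orbits have zero $K$-component, so $\operatorname{Im}P_n\subset X_n$. For $v\in X_n$ we have $U_{\mathbf B}(n,m)V(m,n)v=Q_nv\in X_n$, which forces $V(m,n)v\in X_m$. So the dichotomy restricts to $\mathbf A$.

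On $(-\infty,a]$ we have $B_n=A_n\oplus2I_F$. For $\xi\in F$ write $\xi=U_{\mathbf B}(n,m)2^{m-n}\xi$. Letting $m\to-\infty$ gives $P_n\xi=0$, and hence $V(m,n)\xi=2^{m-n}\xi$. So the dichotomy passes to the quotient by $F$, which is $\mathbf A$.

By Lemma 1(b), $N$ has the same finite defect numbers as $D$. It is therefore Fredholm.

### Part 3

Let $Y$ be an invariant family. The natural map $q:E(X)\to E(X/Y)$ is onto and has kernel $E(Y)$. Write $D_Y$ and $D_{X/Y}$ for the induced difference operators. If $D_Y$ is onto and $D_{X/Y}$ is injective, then
$$\ker D=\ker D_Y,\qquad \operatorname{Im}D=q^{-1}(\operatorname{Im}D_{X/Y}).\tag{5}$$
Together with Proposition 2, this proves the "if" statement.

Conversely, let $\operatorname{Im}D$ be closed. Following the idea of [LT, Lemma 2.2], put
$$Y_n=\{v\in X_n:ve_n\in\operatorname{Im}D\}.$$
These subspaces are closed, and they are invariant by (3). Finitely supported sequences are dense, so $E(Y)\subset\operatorname{Im}D$. If $Dx\in E(Y)$, then
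$$x_ne_n=1_{(-\infty,n]}Dx-D(1_{(-\infty,n)}x)\in\operatorname{Im}D$$
for every $n$, so $x\in E(Y)$. Hence $D_Y$ is onto and $D_{X/Y}$ is injective. By (5), $D_{X/Y}$ has closed range, so it is bounded below. Proposition 2 completes the proof. ∎

## 5. Proof of Theorem B

In this section the $X_n$ are Hilbert spaces.

The main step converts indefinite Lyapunov forms, a classical tool in dichotomy theory [DK], into a left dichotomy. We enlarge the graph of each $A_n$ to a linear relation that has a two-sided dichotomy. The exchange of variables used for this is the Potapov–Ginzburg transform [AI].

**Lemma 3.** *Let $H_n$, $n\in J$, be uniformly bounded self-adjoint operators, and put $h_n(v)=\langle H_nv,v\rangle$. Suppose that for some $\delta>0$,*
$$h_{n+1}(A_nv)-h_n(v)\ge\delta\|v\|^2\qquad(n,n+1\in J).\tag{6}$$
*Then for every sufficiently small $\gamma>0$ there is a left dichotomy on $J$ such that*
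$$h_n(v)\le\gamma\|v\|^2\ \text{ on }\operatorname{Im}P_n,\qquad h_n(v)\ge-\gamma\|v\|^2\ \text{ on }\ker P_n.\tag{7}$$
*If $J=\mathbb Z$ and $X_n,A_n,H_n$ do not depend on $n$, then neither does $P_n$.*

*Proof.* **Step 1: new norms.** Let $X_n^+$ and $X_n^-$ be the spectral subspaces of $H_n$ for $[0,\infty)$ and $(-\infty,0)$. Write $v=v^++v^-$ accordingly. Put $H_n'v=H_nv+\gamma(v^+-v^-)$, where $\gamma(1+L^2)\le\delta/2$. The operators $H_n'$ satisfy (6) with constant $\delta/2$.

The Hilbert norms defined by $|v|^2=\langle|H_n'|v,v\rangle$ are uniformly equivalent to the original norms. The spaces $X_n^\pm$ remain orthogonal, and
$$\langle H_n'v,v\rangle=|v^+|^2-|v^-|^2.$$
We use these norms in the rest of the proof.

For $y=A_nv$ we have $|v^-|^2+|y^+|^2\le C\|v\|^2$. So inequality (6) for $H'$ gives a constant $\theta\in(0,1)$, independent of $n$, with
$$|v^+|^2+|y^-|^2\le\theta^2\big(|v^-|^2+|y^+|^2\big).$$
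Thus $(v^-,y^+)\mapsto(v^+,y^-)$ is a well-defined linear map of norm at most $\theta$ on a subspace of $X_n^-\oplus X_{n+1}^+$. Extend it by continuity, and by zero on the orthogonal complement, to
$$\Sigma_n:X_n^-\oplus X_{n+1}^+\to X_n^+\oplus X_{n+1}^-,\qquad\|\Sigma_n\|\le\theta.$$
Outside $J$, replace the fibres by zero. Put $\Sigma_n=0$ if $n\notin J$ or $n+1\notin J$.

Call a sequence on an interval a *chain* if
$$(x_k^+,x_{k+1}^-)=\Sigma_k(x_k^-,x_{k+1}^+)$$
for all consecutive indices. The chains on an interval form a vector space. Each pair $(v,A_nv)$ with $n,n+1\in J$ is a chain.

**Step 2: the splitting.** Fix $x_n^-\in X_n^-$. For a square-summable sequence on $[n,\infty)$ with this prescribed component, put
$$z=(x_k^+,x_{k+1}^-)_{k\ge n},\qquad u=(x_k^-,x_{k+1}^+)_{k\ge n}.$$
The coordinates of $u$ are $x_n^-$ and all the coordinates of $z$ except $x_n^+$. So the chain equation $z=(\bigoplus_k\Sigma_k)u$ is a fixed-point equation for a strict contraction in $z$. It has a unique solution, which is linear in $x_n^-$. This solution satisfies
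$$|z|^2\le\theta^2\big(|x_n^-|^2+|z|^2-|x_n^+|^2\big).$$
Since $|x_n^+|\le|z|$, it follows that
$$|x_n^+|\le\theta|x_n^-|,\qquad t_n:=\sum_{k\ge n}|x_k|^2\le\frac{|x_n|^2}{1-\theta^2}.$$
The second bound applies to every tail of the chain. Hence $t_{k+1}=t_k-|x_k|^2\le\theta^2t_k$, and
$$|x_k|\le(1-\theta^2)^{-1/2}\,\theta^{|k-n|}\,|x_n|.\tag{8}$$

So the initial values of square-summable chains on $[n,\infty)$ form the graph $S_n$ of an operator $X_n^-\to X_n^+$ of norm at most $\theta$.

Now reverse time and exchange the signs $\pm$. The same argument shows that square-summable chains on $(-\infty,n]$ are parametrized by $x_n^+$ and satisfy (8). Their final values form the graph $W_n$ of an operator $X_n^+\to X_n^-$ of norm at most $\theta$.

The sum of the two graph parametrizations differs from the identity of $X_n$ by an operator of norm at most $\theta$. Hence $X_n=S_n\oplus W_n$, and the projections $P_n$ onto $S_n$ along $W_n$ are uniformly bounded. The form of $H_n'$ is nonpositive on $S_n$ and nonnegative on $W_n$. This gives (7).

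**Step 3: the dichotomy identities.** For $k\ge n$, let $C(k,n)v$ be the $k$-th entry of the square-summable chain starting at $P_nv$. For $k\le n$, let $V(k,n)v$ be the $k$-th entry of the square-summable chain ending at $Q_nv$. By uniqueness both families satisfy the composition law. By (8) they decay exponentially.

Let $v\in X_n$, with $n,n+1\in J$. Subtracting the chain $(P_nv,C(n+1,n)v)$ from the chain $(v,A_nv)$ shows that $(Q_nv,y)$ is a chain, where
$$y=A_nv-C(n+1,n)v.$$
So $y$ can be appended to the square-summable chain ending at $Q_nv$. Therefore $y\in W_{n+1}$ and $V(n,n+1)y=Q_nv$. Since $C(n+1,n)v\in S_{n+1}$, we obtain
$$P_{n+1}A_n=C(n+1,n),\qquad V(n,n+1)A_n=Q_n.$$
Iteration gives $P_nU(n,m)=C(n,m)$ and $V(m,n)U(n,m)=Q_m$. Since $C(n,m)Q_m=0$, these data form a left dichotomy.

Once $\gamma$ is fixed, the construction involves no choices. This proves the last assertion. ∎

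*Proof of Theorem B.* Lemma 1 gives part 3 and the "if" statements in parts 1, 2 and 4. For the converses, Theorem A and Proposition 2 allow us to take $E=\ell_2$.

**Part 1.** Choose $a$ and $\Phi$ as in (4). There is $\delta>0$ such that
$$\|Dx\|^2\ge2\delta\|x\|^2\quad\text{whenever }\Phi x_a=0.\tag{9}$$
We construct Lyapunov forms as value functions, as in linear-quadratic control. Put $c_k(x)=\|x_{k+1}-A_kx_k\|^2-\delta\|x_k\|^2$, and define
$$h_n^+(v)=\inf_{x_n=v}\sum_{k\ge n}c_k(x)\quad(n\ge a),\qquad h_n^-(v)=-\inf_{x_n=v}\sum_{k<n}c_k(x)\quad(n\le a).$$
The infima are over square-summable sequences on $[n,\infty)$ and $(-\infty,n]$, respectively.

Each sum is a bounded Hermitian form in $x$, uniformly in $n$. If $x_n=0$, the extension of $x$ by zero vanishes at $a$. The sum then equals $\|Dx\|^2-\delta\|x\|^2$, which is at least $\delta\|x\|^2$ by (9).

Separate $x_n$ from the other coordinates. The form then has a block matrix $(\Gamma_{ij})$ with $\Gamma_{22}\ge\delta I$, and its infimum is the form of $\Gamma_{11}-\Gamma_{12}\Gamma_{22}^{-1}\Gamma_{21}$. Thus $h_n^\pm$ are the forms of uniformly bounded self-adjoint operators $H_n^\pm$.

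Restricting the infima to sequences with $x_n=v$ and $x_{n+1}=A_nv$ gives
$$h_n^+(v)\le h_{n+1}^+(A_nv)-\delta\|v\|^2,\qquad -h_{n+1}^-(A_nv)\le-h_n^-(v)-\delta\|v\|^2.$$
So (6) holds on both half-lines. If $\Phi v=0$, then (9) also gives
$$h_a^+(v)-h_a^-(v)=\inf_{x_a=v}\big(\|Dx\|^2-\delta\|x\|^2\big)\ge\delta\|v\|^2.\tag{10}$$

Apply Lemma 3 on $(-\infty,a]$ and on $[a,\infty)$, with $\gamma<\delta/2$. The node operator is $N=Q_a^+|_{\ker P_a^-}$.

Let $v\in\ker P_a^-\cap\ker\Phi$. Put $s=P_a^+v=v-Nv$ and $H=H_a^+-\gamma I$. By (7) and (10),
$$\langle Hs,s\rangle\le0,\qquad \langle Hv,v\rangle\ge(\delta-2\gamma)\|v\|^2.$$
Consequently
$$(\delta-2\gamma)\|v\|^2\le\langle Hv,v\rangle-\langle Hs,s\rangle\le\|H\|\,(1+\|P_a^+\|)\,\|v\|\,\|Nv\|.$$
So $N$ is bounded below on a closed subspace of finite codimension. Hence it is upper semi-Fredholm.

**Parts 2 and 4.** If $D$ is bounded below, then (9) holds for all $x$. The forms $h_n^+$ are then defined and satisfy (6) for all $n\in\mathbb Z$. Lemma 3 gives a left dichotomy on $\mathbb Z$. For a constant system these forms are constant, and so is $P_n$.

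Part 2 and the surjective case of part 4 follow by applying the left-sided results to the dual system and taking adjoints. In the surjective case, a constant system again gives a constant projection.

**Part 5.** Subspaces and quotients of Hilbert spaces are Hilbert spaces. So the equivalence follows from Theorem A(3), Proposition 2 and part 4. The formulas follow from (5) and from (1) with $a=b$ and $N=I$. ∎

## 6. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* As in [Pi, MTST], the obstruction is an uncomplemented subspace. The space $\ell_r$ contains an uncomplemented subspace isomorphic to $\ell_r$, by [Ro] for $r>2$ and by [BDGJN] for $1<r<2$. So there is an operator $Z$ on $\ell_r$ that satisfies $\|Zv\|\ge3\|v\|$ and has no left inverse.

Let $X=L_r([0,1);\ell_r)$, which is isometric to $L_r(0,1)$. Extend each $f\in X$ to $[0,\infty)$ by $f(s+1)=(I+Z)f(s)$, and put $(T(t)f)(s)=f(s+t)$. This is a $C_0$-semigroup, and $A=T(1)$ acts pointwise as $I+Z$.

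Take $U(t,s)=T(t-s)$. Since $\|Af\|\ge2\|f\|$, we have $\|Dx\|\ge\|x\|$. So $G$ is bounded below.

Suppose a half-line $J$ carries a left dichotomy. For $n\pm k\in J$ we have $V(n,n+k)A^k=Q_n$, and therefore
$$I-P_nA^k-V(n,n+k)=\big(P_n-V(n,n+k)\big)(I-A^k).$$
For large $k$ the left side is invertible, by the dichotomy estimates. Hence $I-A^k$ has a left inverse, and so does $A-I$. Restricting a left inverse of $A-I$ to constant functions and integrating over $[0,1)$ gives a left inverse of $Z$. This is a contradiction.

For the second example, take the adjoint of the semigroup constructed for the conjugate exponent. By the duality of Section 2 and Proposition 2, its operator $G$ is onto, and no half-line carries a right dichotomy. ∎

*Proof of Corollary D.* For a bounded sequence of invertible operators, shadowing is equivalent to surjectivity of $D$ on $\ell_\infty$ [DP, Proposition 4.2]. By Proposition 2(a), this is equivalent to surjectivity on $\ell_2$. Theorem B(4), which was proved for all Hilbert systems, gives the first assertion.

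For a single operator $T$, the construction in Section 5 gives a constant projection $P$. The identities of a right dichotomy give $QTP=0$ and $V(n-k,n)=T^{-k}Q=QT^{-k}Q$. So $T$ preserves $\operatorname{Im}P$ and $T^{-1}$ preserves $\ker P$. The exponential estimates make both spectral radii less than $1$.

Conversely, a generalized hyperbolic splitting defines a right dichotomy by the same formula for $V$. ∎
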